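# Removing the look-ahead from real-time gravitational-wave searches, with guarantees on sensitive volume

Claude

*Autonomous unpublished manuscript*

## Abstract

Real-time searches for compact binary mergers spend much of their latency waiting for data recorded after the merger. In the machine-learning pipeline `Aframe`, this wait is 2.75 s of a 3.1 s budget. We show that any search can skip the wait, without retraining, by running on data whose future is drawn from the noise model. Once the whitened signal has ended, one draw preserves the detection probability of every source and at most doubles `Aframe`'s false alarm rate. A second rule allows arbitrarily frequent decisions at an unchanged false alarm rate. It keeps a fraction $1-s$ of the sensitive volume, where $s$ bounds the logarithmic slope of its volume against false alarm rate. We extend this bound to signals that are still ringing in the whitening filter and prove that the constant is optimal. For Gaussian noise and sources uniform in volume, we also bound the benefit of waiting for every possible search, with no assumption on the slope. All results are analytical and hold under stated noise models.

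## I. Introduction

The earliest emission from a compact binary merger can be observed only if the gravitational-wave alert arrives in time. This has driven a steady reduction in search latency. Marx et al. [1] showed that a neural-network search, `Aframe`, can match the sensitivity of matched filtering to heavy binary black holes with a latency of 3.1 s. It has since been applied to the third observing run [2], deployed in the fourth, and extended to binary neutron stars [3]. The matched-filter pipeline SGNL now reports a median latency of 4.7 s [4].

Faster hardware would do little for `Aframe`. Resampling, whitening, window padding and output integration together need 2.75 s of data from after the merger [1]. The established remedy is to redesign such stages individually. Minimum-phase filters remove the look-ahead of whitening [5], and Kennington et al. [6] have made them work in SGNL under drifting noise. Each redesign is specific to one stage and must be validated empirically. For a neural network, it also changes the input on which the weights were trained.

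We instead remove the look-ahead of all stages together, treating the search as a black box. The samples it waits for contain almost no signal, so simulated noise can stand in for them.

Several ingredients are known. Regenerating data from a sufficient statistic is classical [7]. Missing strain has been inpainted [8], including for premerger searches [9], and imputed from its conditional distribution [10]. Stopping a test when its null probability of eventual rejection is high is called stochastic curtailment [11]. Its recent development by Koning and van Meer [12] and by Holmes and Walker [13] is the closest work to ours, and our second rule uses their statistic.

Those methods control the false positives of a single test. A search must handle overlapping candidates at unknown times, and we need to know how many sources it finds *by a deadline*. Our contributions are guarantees of that kind (Theorems 1 and 2), their optimal constant (Theorem 3), and a bound that holds against all competing searches (Theorem 4).

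Section II gives the algorithm, Sec. III the performance measure, and Sec. IV the data models. The guarantees are proved in Secs. V and VI. Section VII works out the latency and cost for `Aframe`, and Sec. VIII compares with other searches.

## II. The Completion Algorithm

Let $x$ be a finite record of strain from all detectors. Divide the searched time $T$ into cells $(t_{j-1},t_j]$ of length $\Delta$. A *window* is a run of $m$ consecutive cells.

A search maps $x$ to a list of *alerts*, each of which is a window claimed to contain a merger. `Aframe` reports times on a 0.25 s grid and is credited with a detection when the error is at most 0.25 s [1]. It therefore has $\Delta=0.25$ s and $m=2$. Finer cells may be used, keeping $m\Delta=0.5$ s.

Fix any search at any threshold and call it the *parent*. Its spectral estimation, filtering, vetoes and clustering are all part of the black box. Let $A_j$ be the event that one of its alerts contains cell $j$.

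Choose an allowance $\delta$ and set the deadline for cell $j$ at $d_j=t_j+\delta$. Write $x^j$ for the data up to $d_j$, and $P_0$ for the law of the noise. A *completion* is a full record drawn from $P_0(\cdot\mid x^j)$. It consists of the real past followed by a simulated future. We use completions in two ways.

**Single-draw rule.** At time $d_j$, run the parent on one completion and issue those of its alerts that contain cell $j$.

**Forecast rule.** At time $d_j$, evaluate
$$
q_j=P_0(A_j\mid x^j). \tag{1}
$$
Flag cell $j$ if $q_j\ge c$, for a fixed $c\in(0,1]$. If a flagged cell lies in no earlier alert, issue the window that starts at that cell.

Both rules decide on a merger using at most $\delta+\Delta$ of later data, however long the parent would have waited.

## III. Sensitive Volume

The false alarm rate (FAR) of a search is its expected number of alerts under $P_0$, divided by $T$. We write $F$ for the FAR of the parent.

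Let $P_\theta$ be the law of the data when a source $\theta$ merges in cell $j=j(\theta)$. The parent's efficiency and sensitive volume are
$$
\eta(\theta)=P_\theta(A_j),\qquad V=\int\eta(\theta)\,\pi(d\theta).
$$
Here $\pi$ is the source population, with merger times uniform and total volume $V_{\rm tot}<\infty$. A source is found *promptly* if an alert containing its cell is issued by $d_j$.

We need to quantify how much signal remains after the deadline. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and define
$$
\Phi_\sigma(p)=\Phi\big(\Phi^{-1}(p)+\sigma\big),\qquad \sigma\ge0 .
$$
This is an increasing bijection of $[0,1]$. It is concave because its derivative, $\exp[-\sigma\Phi^{-1}(p)-\sigma^2/2]$, is nonincreasing.

We say a source has *tail signal-to-noise ratio (SNR) at most $\sigma$* if, for $P_\theta$-almost every past and every event $B$,
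$$
P_\theta(B\mid x^j)\le\Phi_\sigma\big(P_0(B\mid x^j)\big). \tag{2}
$$
In words, the future is no more informative than one Gaussian measurement of SNR $\sigma$. This way of comparing two laws is taken from Ref. [14]. Setting $B=A_j$ and averaging over the past gives
$$
\eta(\theta)\le E_\theta\,\Phi_\sigma(q_j). \tag{3}
$$

## IV. Data

### A. Strain

Suppose the signal $h$ is added to the noise. Two broad noise models satisfy Eq. (2).

**Lemma 1.**

(a) Let the noise be zero-mean Gaussian, not necessarily stationary, with covariance $KK^{\mathsf T}$. Take $K$ invertible and lower triangular in time order. Split the whitened signal $g=K^{-1}h$ into the part $g_\le$ up to $d_j$ and the remainder $g_>$. Then Eq. (2) holds with $\sigma=\|g_>\|$.

(b) Let the noise be Markov with memory $\tau$, not necessarily Gaussian or stationary. If $h$ vanishes after $d_j-\tau$, then Eq. (2) holds with $\sigma=0$.

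*Proof.* (a) The vector $e=K^{-1}x$ has independent unit-variance Gaussian entries. Its mean is $0$ under $P_0$ and $g$ under $P_\theta$. Since $K$ is triangular, conditioning on $x^j$ is the same as conditioning on $e_\le$. The two conditional laws of $e_>$ are therefore $N(0,I)$ and $N(g_>,I)$. By the Neyman–Pearson lemma, an event of probability $p$ under the first has probability at most $\Phi_{\|g_>\|}(p)$ under the second.

(b) After $d_j-\tau$ the data equal the noise under both hypotheses. The conditional laws of the future therefore coincide. ∎

In the Gaussian case, a completion is made by whitening the past causally, appending independent normal numbers and applying $K$. The parent receives ordinary coloured strain and applies its own filters as usual.

### B. Waveforms

Black-hole ringdown is brief. A typical remnant of redshifted mass $100\,M_\odot$ has a damping time of about 6 ms. Narrow spectral lines, however, make the whitening filter ring for much longer. Lemma 1(a) gives the resulting tail exactly, and the next lemma bounds it from the spectrum.

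Consider one detector with stationary Gaussian noise of autoregressive spectrum $S$, of any order. Assume the record begins at least one filter length before the signal. Let $S_0$ be an autoregressive model of the smooth continuum, with memory $\tau_0$. Let $\rho_0$ be the SNR of $h$ relative to $S_0$. With integrals running from zero to the Nyquist frequency, define
$$
B_{\rm line}=\int\Big[\frac{S_0}{S}-1+\ln\frac{S}{S_0}\Big]df,
\qquad
B_{\rm sig}=\frac{\int|\tilde h|^2/S_0\,df}{\max_f|\tilde h|^2/S_0}.
$$

**Lemma 2.** If $h$ vanishes after $d_j-\tau_0$, then $\sigma^2\le\rho_0^2\,B_{\rm line}/B_{\rm sig}$.

*Proof.* Let $a$ and $a_0$ be the causal whitening polynomials of $S$ and $S_0$. They have no zeros in the closed unit disc and are positive at the origin. Put $R=a/a_0$, so that $|R|^2=S_0/S$ on the unit circle.

The sequence $g_0=a_0*h$ vanishes after $d_j$. Writing $\langle\cdot\rangle$ for the average over frequency, Parseval's identity gives
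$$
\sigma^2\le\|a*h-g_0\|^2\le\max|\tilde g_0|^2\,\langle|R-1|^2\rangle .
$$
The mean value property gives $\langle\operatorname{Re}R\rangle=R(0)=\exp\langle\ln|R|\rangle\ge1+\langle\ln|R|\rangle$. Hence
$$
\langle|R-1|^2\rangle\le\big\langle|R|^2-1-\ln|R|^2\big\rangle .
$$
Dividing by $\rho_0^2=\langle|\tilde g_0|^2\rangle$ proves the claim. ∎

For independent detectors, the values of $\sigma^2$ add.

As an illustration, a line with $S/S_0=1+\gamma^2/(f-f_0)^2$ has $B_{\rm line}\le\pi\gamma$. Taking $\gamma=0.1$ Hz and $B_{\rm sig}=100$ Hz gives $\sigma\le0.057\rho_0$, so $\sigma<1$ up to $\rho_0=17$. These are model values. The bound also counts lines outside the signal band, so Lemma 1(a) is preferable for a measured spectrum.

## V. Inference

### A. One completion

**Theorem 1.** The single-draw rule has FAR at most $mF$. It finds each source of tail SNR at most $\sigma$ promptly with probability at least
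$$
\Phi\big(\Phi^{-1}(\eta(\theta))-\sigma\big).
$$
In particular, no source with $\sigma=0$ loses any detection probability.

*Proof.* Under $P_0$, each completion has law $P_0$. The expected number of alerts issued at $d_j$ is therefore the expected number of parent alerts containing cell $j$. Summing over $j$ counts each parent alert at most $m$ times.

Given the past, the rule issues an alert at $d_j$ with probability $q_j$. Its prompt efficiency is thus at least $E_\theta q_j$. Equation (3) and Jensen's inequality give $\eta(\theta)\le\Phi_\sigma(E_\theta q_j)$. Inverting $\Phi_\sigma$ finishes the proof. ∎

The theorem holds at every parent threshold. If $V(F)$ is the parent's sensitivity curve and $\sigma=0$, then
$$
V_{\rm prompt}(F)\ge V(F/m). \tag{4}
$$
For $\sigma>0$ in Gaussian noise, $E_\theta q_j$ is exactly the parent's efficiency for the clipped waveform $Kg_\le$.

### B. Arbitrarily frequent decisions

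The factor $m$ grows as the cells shrink. The forecast rule avoids this cost.

Let $F_c$ be its FAR, and let $V_c=\int P_\theta(q_j\ge c)\,\pi(d\theta)$. Every flagged cell lies in an alert issued by its deadline, so the rule finds at least the volume $V_c$ promptly. Define its sensitivity curve by
$$
U(F')=\sup\{V_c:F_c\le F'\}.
$$
For $0<s<1$ and a standard normal variable $Z$, put
$$
\Gamma(s,\sigma)=E\big[\Phi(Z-\sigma)^{-s}\big]. \tag{5}
$$
Since $\Phi(Z)$ is uniform, $\Gamma(s,0)=1/(1-s)$.

**Theorem 2.** For every $m$ and $\Delta$, we have $F_c\le F/c$. If all sources in $\pi$ have tail SNR at most $\sigma$, then
$$
V\le\int_0^1U(F/c)\,d\Phi_\sigma(c). \tag{6}
$$
If also $U(F')\le U(F)\,(F'/F)^s$ for all $F'\ge F$, then
$$
U(F)\ge V/\Gamma(s,\sigma). \tag{7}
$$

*Proof.* Let $D_j$ indicate that an alert is issued at $d_j$. It is a function of $x^j$, and $D_j=1$ implies $q_j\ge c$. Cells with $D_j=1$ are at least $m$ apart, so each parent alert contains at most one of them. Therefore
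$$
c\,E_0\sum_jD_j\le E_0\sum_jD_jq_j=E_0\sum_jD_j\mathbf 1_{A_j}\le FT .
$$
This proves $F_c\le F/c$, and hence $V_c\le U(F/c)$.

Next, $\Phi_\sigma(q)=\int_0^1\mathbf 1\{q\ge c\}\,d\Phi_\sigma(c)$. Inserting this in Eq. (3) and integrating over sources gives $V\le\int V_c\,d\Phi_\sigma(c)$, which proves Eq. (6).

Under the slope condition, the right side of Eq. (6) is at most $U(F)\int c^{-s}d\Phi_\sigma(c)$. This integral equals $\Gamma(s,\sigma)$, because $\Phi_\sigma$ is the distribution function of $\Phi(Z-\sigma)$. ∎

To evaluate the constant, write $\Gamma=E[\Phi(Z)^{-s}e^{-\sigma Z-\sigma^2/2}]$. Hölder's inequality then gives
$$
\Gamma(s,\sigma)\le(1-rs)^{-1/r}\exp\frac{\sigma^2}{2(r-1)},\qquad 1<r<1/s. \tag{8}
$$

Tail SNR grows with source amplitude. The threshold $c$ is set by the FAR alone, so the theorem can be applied separately to bins of mass or SNR, each with its own $s$ and $\sigma$.

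**Finitely many completions.** Suppose a cell is flagged when $A_j$ occurs in at least $k$ of $M$ independent completions, with $1<k<M$. Put $c=k/M$ and $c'=(k-1)/(M-1)$. For $0<\epsilon<\min(c',1-c)$, the resulting volume and FAR satisfy
$$
\hat V\ge\big(1-e^{-2M\epsilon^2}\big)V_{c+\epsilon},
\qquad
\hat F\le F_{c'-\epsilon}+\frac{mF}{c}\,e^{-2(M-1)\epsilon^2}. \tag{9}
$$

The first bound is Hoeffding's inequality. For the second, note that our left-to-right rule covers the flagged cells with the fewest possible windows. It therefore uses no more windows than are needed for the cells with $q_j\ge c'-\epsilon$, plus one for each other flagged cell. Such a cell is flagged with probability
$$
P[\mathrm{Bin}(M,q_j)\ge k]\le\frac{q_j}{c}P[\mathrm{Bin}(M-1,q_j)\ge k-1]\le\frac{q_j}{c}e^{-2(M-1)\epsilon^2}.
$$
Summing with $\sum_jE_0q_j\le mFT$ gives Eq. (9).

### C. Optimality of the constant

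**Theorem 3.** Fix $0<s<1$, $\sigma\ge0$ and $\Gamma'<\Gamma(s,\sigma)$. There are a data model and a parent satisfying the hypotheses of Theorem 2 for which every search with FAR at most $F$ has prompt volume below $V/\Gamma'$.

*Proof.* We adapt the classical extremal example for martingale maximal inequalities [15]. Take $T=V_{\rm tot}=1$ and $m$ cells, so that one window covers the record. Put
$$
b_j=\Big(\frac{m-j+1}{m}\Big)^{1/s}.
$$
One bit $x_j$ arrives at each deadline. Under $P_0$, let $x_j=\mathbf 1\{\Phi(Z)\le b_j\}$.

Each cell has one source, of weight $1/m$. Under source $j$, the first $j$ bits equal one, and
$$
x_i=\mathbf 1\{\Phi(Z-\sigma)\le b_i/b_j\}\quad\text{for } i>j.
$$
Given $x_j=1$, the future under $P_0$ has the same description with $\sigma=0$. The Neyman–Pearson lemma therefore gives Eq. (2).

Consider any search, possibly randomized, with FAR at most $F'$. Let $w_i$ be the probability that its first alert comes at $d_i$ when it is fed only ones. Then $\sum w_i\le1$ and $\sum w_ib_i\le F'$. It can find source $j$ promptly only if its first alert comes by $d_j$. By concavity, its prompt volume is at most
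$$
\sum_iw_i\frac{m-i+1}{m}=\sum_iw_ib_i^s\le(F')^s. \tag{10}
$$

Let the parent report the whole record exactly when $x_k=1$, so that $F=b_k$. The forecast rule with $c=1$ has volume $F^s$. With Eq. (10), this shows that $U(F)=F^s$ and that the slope condition holds.

The parent's volume is $m^{-1}\sum_j\Phi_\sigma(\min\{1,b_k/b_j\})$. Let $m\to\infty$ with $b_k\to p\in(0,1)$, and write $C=\Phi(Z-\sigma)$. Then
$$
\frac{V}{F^s}\to p^{-s}\int_0^1P\big(C\le p\,t^{-1/s}\big)\,dt=E\min\{p^{-s},C^{-s}\}.
$$
As $p\to0$, this increases to $\Gamma(s,\sigma)$ and so eventually exceeds $\Gamma'$. ∎

No algorithm can therefore improve Eq. (7) under the same hypotheses. The example is not an additive Gaussian model, and a better constant may hold for particular waveform families.

## VI. The Value of Waiting

Equation (7) assumes a bound on the slope. For the likelihood-ratio statistic, the standard optimal ranking [16], we can derive the slope information we need. This limits what any search can gain by waiting.

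Assume Gaussian noise, with the same population of whitened signals in every cell up to a time shift. Write the whitened signal before the deadline as $\rho u$, where $\rho$ is the full SNR and $0<\|u\|\le1$. Take sources uniform in Euclidean volume above an SNR cut. Their measure is then $\rho^{-4}d\rho\,\nu(du)$ on $\rho\ge\rho_{\min}>0$, with total mass $V_{\rm tot}$. The waveform distribution $\nu$ is arbitrary.

For whitened past data $e$, define
$$
L(e)=\int\nu(du)\int_{\rho_{\min}}^\infty\frac{d\rho}{\rho^4}\,
\exp\Big(\rho\,u\cdot e-\tfrac12\rho^2\|u\|^2\Big).
$$
Up to a constant, $\ln L$ is the logit that minimizes binary cross-entropy for this population on data ending at the deadline.

Choose $\lambda(p)$ so that $P_0(L>\lambda)=p$, and put $v(p)=E_0[L\,\mathbf 1\{L>\lambda\}]$. Flagging cells with $L>\lambda(F\Delta)$ gives FAR at most $F$ and prompt volume at least $v(F\Delta)$.

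**Theorem 4.** Let $\kappa>3$, and set
$$
z_0=-\Phi^{-1}(F\Delta),\qquad z=-\Phi^{-1}(mF\Delta)-\sigma,\qquad z_\kappa=\sqrt{\frac{\kappa(\kappa+1)}{\kappa-3}} .
$$
Let $\psi(t)=(t^2-1)\varphi(t)$, and suppose $z\ge z_\kappa$. Consider any search with FAR at most $F$, however long it waits. Its sensitive volume to sources of tail SNR at most $\sigma$ satisfies
$$
V\le\Big(\frac{z_0}{z}\Big)^{\kappa}v(F\Delta)+\frac{\psi(z)}{\psi(z_\kappa)}\,V_{\rm tot}. \tag{11}
$$

*Proof.* The function $L$ is real analytic and nonconstant, so its distribution has no atoms or gaps. Hence $v$ is concave and $v'=\lambda$.

*Step 1: reduction to a prompt test.* Take the given search as parent, and flag cell $j$ with probability $\Phi_\sigma(q_j)$. By Eq. (3), this test flags a volume of at least $V$. By concavity, its false flag probability averaged over cells is at most $\Phi_\sigma(mF\Delta)=\Phi(-z)$. The Neyman–Pearson lemma in each cell and the concavity of $v$ give
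$$
V\le v(\Phi(-z)). \tag{12}
$$

*Step 2: a differential inequality for $L$.* The exponential $G$ in the definition of $L$ satisfies $e\cdot\nabla G-\nabla^2G=\rho\,\partial_\rho G$. Integrate by parts in $\rho$. The boundary term at $\rho_{\min}$ is negative, so
$$
e\cdot\nabla L-\nabla^2L\le3L. \tag{13}
$$

*Step 3: a differential inequality for $v$.* We use the level-set method of Talenti [17]. The Gaussian isoperimetric inequality [18] and the coarea formula give, for bounded locally Lipschitz $f\ge0$,
$$
E_0\|\nabla f\|\ge\int_0^\infty I\big(P_0(f>t)\big)\,dt,\qquad I(p)=\varphi(\Phi^{-1}(p)).
$$
Take $0<p_2<p_1\le1/2$. Put $\ell=\lambda(p_2)-\lambda(p_1)$, and let $f$ be $L-\lambda(p_1)$ clipped to $[0,\ell]$. Its gradient equals $\nabla L$ on a set of probability $p_1-p_2$ and vanishes almost everywhere else.

Apply in turn isoperimetry, Cauchy–Schwarz, Gaussian integration by parts and Eq. (13):
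$$
\begin{aligned}
\ell^2I(p_2)^2&\le(E_0\|\nabla f\|)^2\le(p_1-p_2)\,E_0[\nabla f\cdot\nabla L]\\
&=(p_1-p_2)\,E_0\big[f\,(e\cdot\nabla L-\nabla^2L)\big]\\
&\le3(p_1-p_2)\,\ell\,v(p_1).
\end{aligned}
$$
The integration by parts is justified by smooth cutoffs. Indeed $f$ is bounded, and both $E_0\|\nabla L\|$ and $E_0|e\cdot\nabla L-\nabla^2L|$ are at most $\iint\rho^{-3}d\rho\,\nu(du)<\infty$.

It follows that $v'$ is locally Lipschitz on $(0,1/2)$, with $-v''\le3v/I^2$ almost everywhere. For $y(t)=v(\Phi(-t))$ and $t>0$, this reads
$$
\mathcal Dy:=y''+ty'+3y\ge0 .
$$

*Step 4: comparison.* Differentiation gives $\mathcal D\psi=0$ and
$$
\mathcal D\,t^{-\kappa}=t^{-\kappa-2}\big[\kappa(\kappa+1)-(\kappa-3)t^2\big]\le0\quad\text{for }t\ge z_\kappa .
$$
On $[z_\kappa,z_0]$, define
$$
H(t)=y(t)-y(z_0)\Big(\frac{z_0}{t}\Big)^\kappa-V_{\rm tot}\frac{\psi(t)}{\psi(z_\kappa)} .
$$
Then $\mathcal DH\ge0$, and $H\le0$ at both endpoints. Since $\psi>0$ on this interval,
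$$
\Big[\frac{\psi^2}{\varphi}\Big(\frac H\psi\Big)'\Big]'=\frac{\psi}{\varphi}\,\mathcal DH\ge0 .
$$
The derivative of $H/\psi$ can thus change sign only from negative to positive, so its maximum is at an endpoint. Hence $H(z)\le0$, and Eq. (12) gives Eq. (11). ∎

Take `Aframe`'s grid, $F=1\,\mathrm{yr}^{-1}$ and $\sigma=0$. Then $z_0\approx5.652$ and $z\approx5.532$, and the choice $\kappa=5$ gives
$$
V\le1.12\,v(F\Delta)+10^{-3}\,V_{\rm tot}. \tag{14}
$$
In this model, no search can exceed the prompt likelihood-ratio search by more than 12%, apart from the small second term. This holds for every waveform family.

## VII. Latency and Computational Requirements

To turn the theorems into percentages, we need a representative slope. The `Aframe` search of the third observing run lists 27 candidates with FAR at most $0.01\,\mathrm{yr}^{-1}$ and 37 with FAR at most $1\,\mathrm{yr}^{-1}$ [2]. These counts suggest
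$$
s\approx\frac{\ln(37/27)}{\ln100}\approx0.07 .
$$
This is a rough estimate for the parent. Using it for the forecast rule is a further assumption.

Table I treats the waveform as ending 50 ms after merger. The second row assumes Markov noise with 1 s of memory, the length of `Aframe`'s whitening filter. The last two rows allow 50 ms for the continuum filter and count the ringing of lines as tail SNR.

**Table I.** Wait for future data, and lower bounds on prompt volume relative to the parent at equal FAR. Volumes refer to sources within the stated tail SNR and assume $s=0.07$. The last two rows use Eq. (8) with $r=6$ and $r=9$.

| Search | $\delta$ (s) | $\Delta$ (s) | Wait (s) | Tail SNR | Relative volume |
|---|---|---|---|---|---|
| `Aframe` [1] | – | – | 2.75 | – | 1 |
| Single draw | 1.05 | 1/4 | ≤ 1.30 | 0 | ≥ 0.95 |
| Forecast | 0.10 | 1/64 | < 0.12 | ≤ 0.5 | ≥ 0.89 |
| Forecast | 0.10 | 1/64 | < 0.12 | ≤ 1 | ≥ 0.84 |

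**Cost.** Allowing for filter edges and the 8 s clustering, one completion requires about 50 network evaluations. The single-draw rule at 4 Hz therefore needs about 200 per second. Reference [1] reports that one A30 GPU sustains 2048 per second.

The forecast rule needs about $50M/\Delta$ evaluations per second. At short cadence this requires many GPUs, although the completions can run in parallel. Alternatively, one causal network could be trained to predict $\mathbf 1_{A_j}$ on completed data, since the cross-entropy minimizer is $q_j$. We prove nothing about the accuracy of such training.

**Imperfect noise models.** The theorems assume that completions come from the true conditional law of the noise. Real glitches will violate a Gaussian model, and a glitch cut off at the deadline may resemble a merger. The FAR should therefore be checked with timeslides.

As a safeguard, the parent can keep running at $0.9F$ while the prompt rule is calibrated to $0.1F$. In any noise, the combination has FAR at most $F$ and retains every detection the parent makes at $0.9F$. For $s=0.07$, this is over 99% of the original volume.

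## VIII. Comparison with Existing Searches

Causal whitening [5, 6] would remove 0.5 s of `Aframe`'s wait. Even with a causal resampler, 1.25 s would remain, and the network's input would have changed. Completion removes the look-ahead of all four stages and leaves the trained pipeline intact. The remaining allowance $\delta$ is set by the signal and the noise spectrum.

The lowest matched-filter latencies we know of are those of Kennington et al. [6]. They measure 2.0 s, or two data strides, against a 3.0 s baseline. With shorter strides they remove up to 91% of the baseline. This latency is measured at the filter output. Their drift correction looks ahead by 62 ms, and SGNL's subsequent signal-consistency test needs a further 85 or 171 ms at 2048 Hz [4].

Our theorems apply with that pipeline as the parent and replace these look-aheads too. They apply equally to the neutron-star version of `Aframe` [3], and to premerger alerts by taking $\delta<0$ with the corresponding larger $\sigma$. We know of no earlier method that removes the look-ahead of an arbitrary search with a proved bound on sensitive volume.

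Our figures are algorithmic waits, and we do not claim a measured wall-clock record. Computation and data delivery must be added. Strain is currently distributed in 1 s frames [4], so sub-second operation of any search also needs shorter frames.

## IX. Conclusion

Any search can be made to decide within $\delta+\Delta$ of a merger, without retraining. Once the whitened signal has ended, one simulated future preserves every source's detection probability and at most doubles `Aframe`'s FAR. At any cadence and unchanged FAR, the forecast rule keeps a fraction $1/\Gamma(s,\sigma)$ of the volume, and no method can guarantee more under the same hypotheses. In Gaussian noise, Theorem 4 limits the benefit of waiting for every search.

For the illustrative parameters of Table I, `Aframe`'s wait falls from 2.75 s to under 0.12 s. The method does not address its weaker sensitivity at low masses, and it has not been tested on detector data. Such a test would need to measure the tail SNR for real spectra, the slope of the forecast rule, and the effect of truncated glitches on the background.

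## References

[1] E. Marx et al., Phys. Rev. D **111**, 042010 (2025), arXiv:2403.18661.

[2] E. Marx et al., arXiv:2505.21261.

[3] B. Gupta et al., arXiv:2607.01372.

[4] Y.-J. Huang et al., arXiv:2511.04730.

[5] L. Tsukada et al., Phys. Rev. D **97**, 103009 (2018).

[6] J. Kennington et al., arXiv:2604.25116.

[7] P. R. Halmos and L. J. Savage, Ann. Math. Stat. **20**, 225 (1949).

[8] B. Zackay et al., arXiv:1908.05644.

[9] G. Cabourn Davies and I. Harry, arXiv:2605.13738.

[10] *Handling Data Gaps for the Next Generation of Gravitational-Wave Observatories*, arXiv:2509.05479.

[11] K. K. G. Lan, R. Simon and M. Halperin, Commun. Stat. Sequential Anal. **1**, 207 (1982).

[12] N. W. Koning and S. van Meer, arXiv:2501.03982.

[13] C. Holmes and S. Walker, arXiv:2602.13872.

[14] J. Dong, A. Roth and W. J. Su, J. R. Stat. Soc. B **84**, 3 (2022).

[15] L. E. Dubins and D. Gilat, Proc. Am. Math. Soc. **68**, 337 (1978).

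[16] R. Biswas et al., arXiv:1201.2959.

[17] G. Talenti, Ann. Scuola Norm. Sup. Pisa Cl. Sci. **3**, 697 (1976).

[18] C. Borell, Invent. Math. **30**, 207 (1975); V. N. Sudakov and B. S. Tsirelson, J. Sov. Math. **9**, 9 (1978).
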